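\documentclass[12pt]{article}
\usepackage[a4paper,text={16.8cm,22.4cm}]{geometry}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\ord}{{\cal O}}
\newcommand{\e}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\mkk}{M_{\rm KK}}
\newcommand{\mt}{\tilde m_W}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\W}{{\cal W}}
\newcommand{\tr}{{\rm Tr}}

\begin{document}

\begin{center}
{\Large\bf Decays of a Bulk Higgs Boson into $\bm{\ga\ga}$ and $\bm{\ga Z}$\\[1mm]
in a Warped Extra Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The complete bosonic one-loop amplitudes for $h\to\ga\ga$ and $h\to\ga Z$ are derived for a Higgs field in the bulk of a warped interval, for arbitrary warp factor and Higgs potential. The Kaluza-Klein (KK) towers of $W$ bosons and of physical charged scalars are both resummed into five-dimensional (5D) propagators, exactly in $m_h$, $m_Z$ and $v/\mkk$, and all KK sums are shown to converge absolutely. The two towers obey a sum rule, which turns the constant term of the diphoton amplitude into a pure boundary term. In the Randall-Sundrum (RS) model the $\ord(v^2/\mkk^2)$ diphoton correction is obtained in elementary form for every Higgs localization, and the scalar tower is shown to decouple for a narrow Higgs profile to all orders in $v/\mkk$. In $h\to\ga Z$, loops that change the KK number contribute at leading order. For a narrow profile they fix the ratio of the KK contributions to the two decays to be $(1-\tan^2\theta_w)/2\approx0.35$ instead of~1. The results are extended to the custodial RS model.
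\end{abstract}

\section{Introduction}

The loop-induced couplings of the Higgs boson are sensitive to charged particles that are too heavy to be produced. Models with a warped extra dimension \cite{RS} contain infinitely many such particles, so a prediction requires that whole towers of KK states be summed. The contribution of the $W$-boson tower to $h\to\ga\ga$ was first studied in \cite{CDL,BM,CGHNP,ATZ}. Hahn et al.\ \cite{Hahn} then expressed it, exactly in $m_h$ and $v/\mkk$, through the 5D $W$-boson propagator. For a Higgs field on the infra-red (IR) brane this is the entire bosonic amplitude.

For a bulk Higgs field it is not. One combination of the charged Higgs component and the fifth component of the $W$ field is then physical and forms a second tower. The formula of \cite{Hahn} still describes the vector tower, as noted there, but the scalars were left as a sum over modes. Archer et al.\ \cite{Archer} constructed the scalar sector in a generic geometry and calculated the diphoton rate in the KK-decomposed theory; see also \cite{FPT}. We are not aware of a resummation of the scalar tower. Its decoupling for a narrow Higgs profile was argued in \cite{Hahn} from the scaling of individual modes. This deserves a proof, because many modes have comparable masses in this limit, and their sum is known not to decouple in dipole transitions \cite{Agashe}.

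Less is known about $h\to\ga Z$, where the KK number can change inside the loop. The KK corrections for a brane Higgs were estimated in \cite{CGHNP}, and the channel was left out of the later survey \cite{MNS}. Loop functions for unequal masses are available \cite{Cai,Hue}, and it was stressed in \cite{Hue} that loops with one light and one heavy boson can be important. In a gauge-Higgs unification model the double KK sums were examined numerically in \cite{FHH}.

In the present work we obtain both amplitudes in full for a bulk Higgs field. The main new results are the sum rule (\ref{sumrule}), the resummed amplitudes (\ref{main}) and (\ref{mainZ}), the decoupling bound (\ref{bound}), and the relation (\ref{relation}) between the two decays. We treat only the bosonic loops; fermion loops are a separate, additive contribution.

Section~\ref{sec:pre} introduces the model and its charged modes. In Section~\ref{sec:gg} we derive a mode sum valid for both decays, resum it for $h\to\ga\ga$, and separate the zero mode from the KK towers. Sections~\ref{sec:Z} and~\ref{sec:cust} treat $h\to\ga Z$ and the custodial model, and Section~\ref{sec:pheno} discusses the size of the effects. The appendices contain the convergence proof and a comparison with unitary-gauge results.

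\section{Preliminaries}
\label{sec:pre}

We set $\mkk=1$ and consider the fixed metric $ds^2=a^2(t)(\eta_{\mu\nu}dx^\mu dx^\nu-dt^2)$ with $t\in[\e,1]$. The $SU(2)_L\times U(1)_Y$ gauge fields and the Higgs doublet $\Phi$ have minimal bulk kinetic terms. The bulk and brane potentials are arbitrary functions of $\Phi^\dagger\Phi$. We assume that $a(t)$ and the vacuum expectation value $v(t)$ are smooth and positive on the closed interval, that $m_Z<m_h$, and that all charged bosons are heavier than $m_h/2$. Primes denote $t$ derivatives, and $\int$ without limits means $\int_\e^1dt$.

The background enters through
\begin{equation}
   w=\frac{a}{\int a}\,,\qquad \sigma=\frac{a^3v^2(t)}{v^2}\,,\qquad
   \mu^2=\mt^2\,\sigma\,,\qquad \mt=\frac{gv}{2}\,,
\end{equation}
where $v$ is fixed by $\int\sigma=1$ and $g$ is the 4D gauge coupling. The Higgs boson $h(x)$ is the fluctuation $v(t)\to v(t)[1+\rho(t)h/v]$, normalized by $\int\sigma\rho^2=1$.

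Our exact formulas hold for any such background. In expansions we take the bulk and UV-brane potentials to be quadratic. Dividing the Higgs profile by $v(t)$ then gives
\begin{equation}\label{rhoeq}
   (\sigma\rho')'=-m_h^2\,\sigma\rho\,,\qquad \rho'(\e)=0\,.
\end{equation}
The standard example is the RS model with a quartic potential on the IR brane \cite{CCMT,Archer}. Up to powers of $\e=e^{-L}$,
\begin{equation}\label{RSbg}
   w=\frac{1}{Lt}\,,\qquad \sigma=2(1+\beta)\,t^{1+2\beta}\,,\qquad \beta\ge0\,.
\end{equation}
For large $\beta$ the profile is narrow, with width $\eta=1/(2\beta)$.

The charged fields are $W_\mu$ and the pair of 4D scalars $X=(W_t,\varphi)$. Here $\varphi$ is the charged Higgs component, rescaled such that $a^3|\Phi^+|^2=\mu^2|\varphi|^2$. Their kinetic terms define the norms $\|W_\mu\|^2=\int w|W_\mu|^2$ and $\|X\|^2=\int(w|W_t|^2+\mu^2|\varphi|^2)$. We introduce the operators
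\begin{equation}
   \dd\,\omega=(\omega',\omega)\,,\qquad \bb X=W_t-\varphi'\,,\qquad \bb\,\dd=0\,.
\end{equation}
A gauge transformation shifts $X$ by $\dd\,\omega$. The vector mass operator is $M_V^2=\dd^\dagger\dd$, and the scalar mass term is $\int\mu^2|\bb X|^2\equiv(X,\bb^\dagger\bb X)$. The eigenvalue problems for $\dd^\dagger\dd$ and $\bb\bb^\dagger$ are the known mode equations \cite{FPV,Archer}
\begin{align}
   -(w\chi_n')'+\mu^2\chi_n&=m_n^2\,w\chi_n\,,&
   \chi_n'\big|_{\e,1}&=0\,,& \textstyle\int w\chi_n^2&=1\,,\label{chieq}\\
   -\Big(\frac{s_a'}{\mu^2}\Big)'+\frac{s_a}{w}&=M_a^2\,\frac{s_a}{\mu^2}\,,&
   s_a\big|_{\e,1}&=0\,,& \textstyle\int s_a^2/\mu^2&=1\,,\label{seq}
\end{align}
with $n\ge0$, $a\ge1$ and $m_0=m_W$. The kernel of $\bb$ equals the range of $\dd$. Hence the Goldstone modes $E_n$ and the physical scalars $F_a$,
\begin{equation}\label{basis}
   E_n=\frac{1}{m_n}\,(\chi_n',\chi_n)\,,\qquad
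   F_a=\frac{1}{M_a}\Big(\frac{s_a}{w},\frac{s_a'}{\mu^2}\Big)\,,
\end{equation}
form a complete orthonormal basis for $X$. They satisfy $\bb E_n=0$, $\dd^\dagger F_a=0$ and $\bb F_a=M_as_a/\mu^2$.

The photon profile is flat. The $Z$ profile $\zeta(t)$ is the lowest solution of (\ref{chieq}) with $\mu^2\to\mu^2/c_w^2$, where $c_w=\cos\theta_w$ is defined by the 5D couplings.

\section{\boldmath 5D analysis of the $h\to\ga\ga$ amplitude}
\label{sec:gg}

We parametrize the on-shell amplitudes by
\begin{equation}\label{Leff}
   {\cal L}_{\rm eff}=C_{\ga\ga}\,\frac{\alpha}{6\pi v}\,hF_{\mu\nu}F^{\mu\nu}
   +C_{\ga Z}\,\frac{\alpha\cot\theta_w}{3\pi v}\,hF_{\mu\nu}Z^{\mu\nu}\,.
\end{equation}
In the notation of \cite{Hahn}, $C_{\ga\ga}=C_{1\ga}^W+C_{1\ga}^\phi$. Bosonic loops do not generate CP-odd terms. It is economical to keep an external $Z$ boson at first and to obtain the diphoton case at the end.

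\subsection{Gauge fixing and Higgs couplings}

We use the background-field Feynman gauge, which yields the same $S$-matrix as conventional gauges \cite{AGS,DWD}. In this gauge an on-shell photon does not mix with the massive neutral bosons, so only irreducible graphs contribute.

Consider on-shell background fields $h$, $A_\mu$ and $Z_\mu$. The charged fields see the connection $eA_\mu+g_ZZ_\mu\Z$, where $g_Z=gc_w$ and
\begin{equation}\label{Zdef}
   \Z_V=\zeta\,,\qquad \Z_X=\zeta\,[1-(1-z_H)\Pi]\,,\qquad z_H=1-\frac{1}{2c_w^2}\,.
\end{equation}
Here $\Pi$ projects on the component $\varphi$. We write $\delta$ for the derivative with respect to $h/v$ at $h=0$. The Higgs background changes $\dd$ by $\delta\dd\,\omega=(0,\rho\omega)$, so that to first order
\begin{equation}\label{Ydef}
\begin{gathered}
   D_\mu\dd=\frac{\partial_\mu h}{v}\,\delta\dd-ig_ZZ_\mu Y\,,\\
   Y\omega\equiv(\Z_X\dd-\dd\Z_V)\,\omega=-\big(\zeta'\omega,\,(1-z_H)\zeta\omega\big)\,.
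\end{gathered}
\end{equation}

At second order in the charged fields, the Euclidean kinetic term of the scalars is
\[
   \|D_\mu X-\dd W_\mu\|^2+2\,{\rm Re}\,(X,(D_\mu\dd)W_\mu)\,.
\]
The second piece comes from the background gradient multiplying the term bilinear in $W_\mu$ and $X$. We add the gauge-fixing term $\|D_\mu W_\mu-\dd^\dagger X\|^2$ and integrate by parts. This gives
\begin{equation}\label{L2}
\begin{aligned}
   {\cal L}_2&=\|D_\mu W_\nu\|^2+(W_\nu,M_V^2W_\nu)+2i\,(W_\mu,{\cal F}_{\mu\nu}W_\nu)\\
   &\quad+\|D_\mu X\|^2+(X,M_X^2X)+4\,{\rm Re}\,(X,(D_\mu\dd)W_\mu)\,,
\end{aligned}
\end{equation}
with ${\cal F}_{\mu\nu}=eF_{\mu\nu}+g_ZZ_{\mu\nu}\Z_V$ and $M_X^2=\dd\dd^\dagger+\U$. The operator $\U$ is the Hessian of the static energy, equal to $\bb^\dagger\bb$ at $h=0$. There are two complex ghosts, each with kinetic operator $-D^2+M_V^2$.

To find $\delta\U$, let $k=1+\rho h/v$ and rotate the doublet into its neutral direction. This replaces $W_t$ by $W_t-(\varphi/k)'$, which produces the energy density $\mu^2k^2|W_t-(\varphi/k)'|^2$. It also shifts the radial field by $|\Phi^+|^2/[kv(t)]$. The shift multiplies the first variation of the energy, including its brane terms. By the Higgs eigenvalue equation, this variation equals $m_h^2a^3v(t)\rho\,h/v$ to first order in $h$. Therefore, for any potential,
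\begin{equation}\label{dU}
   (X,\delta\U X)=\int\mu^2\Big\{2\,{\rm Re}\big[(W_t-\varphi')^*(\rho W_t+\rho'\varphi)\big]
   +m_h^2\,\rho\,|\varphi|^2\Big\}\,.
\end{equation}

Define $c_{mn}=\int\mu^2\rho\chi_m\chi_n$ and $\ga_{an}=\int\rho s_a'\chi_n/M_a$. Inserting (\ref{basis}) in (\ref{dU}) and in $\delta(\dd\dd^\dagger)=\delta\dd\,\dd^\dagger+\dd\,\delta\dd^\dagger$, we find
\begin{equation}\label{elements}
\begin{gathered}
   (\delta M_V^2)_{mn}=2c_{mn}\,,\qquad (E_m,\delta\dd\,\chi_n)=\frac{c_{mn}}{m_m}\,,\qquad
   (F_a,\delta\dd\,\chi_n)=\ga_{an}\,,\\
   (E_m,\delta M_X^2E_n)=c_{mn}\,\frac{m_m^2+m_n^2+m_h^2}{m_mm_n}\,,\qquad
   (F_a,\delta M_X^2E_n)=\ga_{an}\,\frac{m_n^2-M_a^2+m_h^2}{m_n}\,.
\end{gathered}
\end{equation}
The diagonal coupling of a physical scalar is
\begin{equation}\label{ga1}
   g_a\equiv(F_a,\delta M_X^2F_a)=2r_a+\frac{m_h^2}{M_a^2}\int\frac{\rho\,s_a'^2}{\mu^2}\,,
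\end{equation}
where
\begin{equation}
   r_a=\int\Big(\frac{\rho s_a^2}{w}+\frac{\rho's_as_a'}{\mu^2}\Big)=\int R\,s_a^2\,,\qquad
   R=\frac{\rho}{w}-\frac12\Big(\frac{\rho'}{\mu^2}\Big)'.
\end{equation}
Multiplying (\ref{seq}) by $\rho s_a$ and integrating gives $\int\rho s_a'^2/\mu^2=M_a^2u_a-r_a$, with $u_a=\int\rho s_a^2/\mu^2$. Thus
\begin{equation}\label{ga2}
   g_a=\Big(2-\frac{m_h^2}{M_a^2}\Big)r_a+m_h^2\,u_a\,.
\end{equation}

\subsection{Evaluation of the loop diagrams}

Let $k_1,\varepsilon_1$ belong to the photon and $k_2,\varepsilon_2$ to the $Z$ boson. The photon vertex conserves the KK number, so each triangle has two lines of mass $m_i$ adjacent to the photon and a third line of mass $m_j$. With $\langle f\rangle=\int_0^1dx\int_0^{1-x}dy\,f$, the required integrals are
\begin{equation}\label{Jdef}
\begin{gathered}
   J_0(m_i,m_j)=\Big\langle\frac1\Delta\Big\rangle\,,\qquad
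   J_1(m_i,m_j)=\Big\langle\frac{xy}{\Delta}\Big\rangle\,,\\
   \Delta=(1-y)m_i^2+ym_j^2-Q\,,\qquad Q=xy\,m_h^2+y(1-x-y)\,m_Z^2\,.
\end{gathered}
\end{equation}
The Ward identity fixes the amplitude from the coefficient of $(k_2\cdot\varepsilon_1)(k_1\cdot\varepsilon_2)$. This coefficient is finite for each set of modes and receives nothing from seagull graphs. We quote contributions to the Euclidean effective action in units of $eg_Z\,hF_{\mu\nu}Z_{\mu\nu}/(16\pi^2v)$, in which (\ref{Leff}) equals $-\frac43C_{\ga Z}$. The Lagrangian (\ref{L2}) generates three kinds of terms.
\begin{itemize}
\item
Both gauge bosons may couple through $D^2$. After the shift $p=l-xk_1+yk_2$, the numerator $(2p+k_1)\cdot\varepsilon_1\,(2p-k_2)\cdot\varepsilon_2$ contains $-4xy\,(k_2\cdot\varepsilon_1)(k_1\cdot\varepsilon_2)$. The two orientations of the loop together give $-4\,(\delta M^2)_{ij}\Z_{ji}J_1$. This occurs once for $X$ and $4-2=2$ times for the vectors and ghosts.
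\item
Both may couple through $2i{\cal F}_{\mu\nu}$, which gives $8\,(\delta M_V^2)_{mn}(\Z_V)_{nm}J_0$. A single such insertion has zero Lorentz trace.
\item
The Higgs and $Z$ bosons may both enter through $D_\mu\dd$. If the photon couples through $D^2$, emission from the vector line and from the scalar line gives $\langle y/\Delta\rangle$ with opposite signs and interchanged masses. Substituting $x=(1-y)u$ shows that this integral is symmetric in the masses, so the two terms cancel. If the photon couples through $2ieF_{\mu\nu}$, the vertices combine to $-16\,eg_ZF_{\mu\nu}Z_\nu\,\partial_\mu h/v$. An integration by parts turns this into $8\,(\delta\dd)_{in}Y_{in}J_0$.
\end{itemize}
Letting $i,j$ run over the basis (\ref{basis}), with masses $m_n$ and $M_a$, we obtain
\begin{equation}\label{modesum}
\begin{aligned}
   C_{\ga Z}&=-6\sum_{m,n}(\delta M_V^2)_{mn}(\Z_V)_{nm}\,[J_0-J_1](m_m,m_n)\\
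   &\quad+3\sum_{i,j}(\delta M_X^2)_{ij}(\Z_X)_{ji}\,J_1(m_i,m_j)
   -6\sum_{i,n}(\delta\dd)_{in}Y_{in}\,J_0(m_n,m_i)\,.
\end{aligned}
\end{equation}
Each of the three sums converges absolutely (Appendix~\ref{app:conv}). The summands agree with the unitary-gauge loop functions of \cite{Hue} (Appendix~\ref{app:unit}).

The coefficient $C_{\ga\ga}$ follows by setting $\Z=1$, $Y=0$ and $m_Z=0$. Only diagonal terms survive. We insert (\ref{elements}) and (\ref{ga2}) and use $xy\,m_h^2/(m^2\Delta)=1/\Delta-1/m^2$. Then $C_{\ga\ga}=C^W+C^\phi$, where
\begin{align}
   C^W&=-\tfrac32\,T_W(0)-9\,\big\langle(1-2xy)\,T_W(-xym_h^2)\big\rangle\,,\label{CW}\\
   C^\phi&=\tfrac32\,T_R(0)-3\,\big\langle(1-2xy)\,T_R(-xym_h^2)\big\rangle
   +3m_h^2\,\big\langle xy\,T_\rho(-xym_h^2)\big\rangle\,.\label{Cphi}
\end{align}
The functions
\begin{equation}\label{Tdef}
   T_W(P)=\int\mu^2\rho\,G(t,t;P)\,,\quad T_R(P)=\int R\,S(t,t;P)\,,\quad
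   T_\rho(P)=\int\frac{\rho}{\mu^2}\,S(t,t;P)
\end{equation}
are overlap integrals with the 5D propagators
\begin{equation}
   G(t,t';P)=\sum_n\frac{\chi_n(t)\chi_n(t')}{m_n^2+P}\,,\qquad
   S(t,t';P)=\sum_a\frac{s_a(t)s_a(t')}{M_a^2+P}\,.
\end{equation}
Equation (\ref{CW}) is the result of \cite{Hahn}, whose propagator is $B_W=G/(2\pi)$. Equation (\ref{Cphi}) supplies the missing tower.

\subsection{The 5D propagators and a sum rule}

The propagators can be constructed without knowing the KK spectrum. Let $\chi_\pm$ and $s_\pm$ solve the differential equations (\ref{chieq}) and (\ref{seq}) with the eigenvalue replaced by $-P$. The minus solutions obey the boundary condition at $t=\e$, and the plus solutions obey the one at $t=1$. Then
\begin{equation}\label{GS}
   G=\frac{\chi_-(t_<)\chi_+(t_>)}{\W}\,,\qquad
   S=\frac{s_-(t_<)s_+(t_>)}{\W_S}\,,
\end{equation}
with the constant Wronskians $\W=w(\chi_-'\chi_+-\chi_-\chi_+')$ and $\W_S=(s_-'s_+-s_-s_+')/\mu^2$.

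At $P=0$ the two problems are related. The function $s_\pm=w\chi_\pm'$ satisfies $s_\pm'=\mu^2\chi_\pm$. It therefore solves the scalar equation and vanishes on the correct brane. For this choice $\W_S=-\W$. Now define
\begin{equation}
   j(t)=\frac{\chi_+s_-+\chi_-s_+}{\W}\,.
\end{equation}
Since $\W=\chi_+s_--\chi_-s_+$, we have $j(\e)=-1$ and $j(1)=1$. Differentiation gives
\begin{equation}
   j'=2\mu^2G(t,t;0)-\frac2w\,S(t,t;0)\,,\qquad \frac{d}{dt}\,S(t,t;0)=-\mu^2j\,.
\end{equation}
We integrate the second term of $R$ by parts, using that $S(t,t;0)$ vanishes on both branes. This yields $T_W(0)-T_R(0)=\frac12\int(\rho j'+\rho'j)$, that is,
\begin{equation}\label{sumrule}
   T_W(0)-T_R(0)=\sum_{n\ge0}\frac{c_{nn}}{m_n^2}-\sum_{a\ge1}\frac{r_a}{M_a^2}
   =\frac{\rho(\e)+\rho(1)}{2}\,.
\end{equation}
All dependence on the interior of the extra dimension has cancelled. In flat space with constant profiles the two towers are degenerate, and (\ref{sumrule}) counts the unpaired zero mode. In a general background the spectra differ, but the sum rule persists. A sum rule of a different kind, for the fermion tower in gauge-Higgs unification, was found in \cite{Falk}.

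Adding (\ref{CW}) and (\ref{Cphi}), we arrive at the complete bosonic amplitude
\begin{equation}\label{main}
\boxed{\begin{aligned}
   C_{\ga\ga}&=-\frac34\,\big[\rho(\e)+\rho(1)\big]
   -3\,\Big\langle(1-2xy)\,\big[3T_W+T_R\big](-xym_h^2)\Big\rangle\\
   &\quad+3m_h^2\,\Big\langle xy\,T_\rho(-xym_h^2)\Big\rangle\,.
\end{aligned}}
\end{equation}
It is exact in $m_h$ and $v/\mkk$. The first term generalizes the constant in the $W$ loop function of the Standard Model (SM). The weights 3 and 1 in the second term count the four polarizations of a massive 5D vector field.

For $m_h\to0$, (\ref{rhoeq}) gives $\rho=1$, and (\ref{main}) collapses to $C_{\ga\ga}=-\frac14-5T_W(0)$. If $\chi_-(\e)=\chi_+(1)=1$, then $T_W(0)=\partial\ln\W/\partial\ln\mt^2$. In the RS background the substitution $u=t^2$ turns the equation for $\chi_-$ into $\partial_u^2\chi=\frac12L\mt^2(1+\beta)u^\beta\chi$. Its solution is $\chi_-\propto t\,I_{-q}(\xi t^{2+\beta})$, with $q$ and $\xi$ given below. It follows that $\W\propto\xi^{1+q}I_{1-q}(\xi)$, and to all orders in $v$
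\begin{equation}\label{Bessel}
   C_{\ga\ga}\big|_{m_h\to0}=-\frac{21}{4}-\frac{5\xi}{2}\,\frac{I_{2-q}(\xi)}{I_{1-q}(\xi)}\,,\qquad
   q=\frac{1}{2+\beta}\,,\quad \xi=q\,\mt\sqrt{2(1+\beta)L}\,.
\end{equation}

\subsection{Zero-mode and KK contributions}
\label{sec:exp}

We now count $m_W$, $m_Z$ and $m_h$ as $\ord(v)$ and expand to second order. With $\Omega(t)=\int_\e^tw$ and $\Sigma(t)=\int_\e^t\sigma$, the geometry enters through
\begin{equation}\label{ell}
   \ell_0=\int\frac{(\Sigma-\Omega)^2}{w}\,,\qquad
   \ell_1=\int\frac{\Sigma(1-\Sigma)}{w}\,,\qquad \ell_2=\int\frac{\Sigma^2}{\sigma}\,.
\end{equation}

The normalization of $\rho$ implies $\int\sigma\rho=1+\ord(v^4)$, so we may set $\rho=1$ in $T_W$. The zero mode obeys $w\chi_0'\simeq\mt^2(\Sigma-\Omega)$. This gives $m_W^2\simeq\mt^2(1-\mt^2\ell_0)$ and $c_{00}\simeq\mt^2(1-2\mt^2\ell_0)$. At $P=0$ we have $\chi_+\simeq1+\mt^2\int_t^1(1-\Sigma)/w$ and $\W=\int\mu^2\chi_-$, and hence $T_W(0)\simeq1+m_W^2\ell_1$. Therefore
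\begin{equation}\label{kappanu}
   \kappa_W\equiv\frac{c_{00}}{m_W^2}\simeq1-m_W^2\ell_0\,,\qquad
   \nu_W\equiv\sum_{n\ge1}\frac{c_{nn}}{m_n^2}\simeq m_W^2(\ell_0+\ell_1)\,.
\end{equation}

The scalars are all heavy, so $C^\phi\simeq\frac14T_R(0)+\frac18m_h^2T_\rho(0)$. From $\rho'\simeq-m_h^2\Sigma/\sigma$ we get
\begin{equation}
   \rho(1)\simeq1-m_h^2\ell_2\,,\qquad \rho(\e)\simeq1+m_h^2K\,,\qquad
   K=\int\frac{\Sigma(1-\Sigma)}{\sigma}\,.
\end{equation}
The sum rule now fixes $T_R(0)$. Moreover $S(t,t;0)\simeq\mt^2\Sigma(1-\Sigma)$, so that $T_\rho(0)\simeq K$. The terms containing $K$ cancel, and we find
\begin{equation}\label{expansion}
\begin{gathered}
   C^\phi\simeq\frac{m_W^2\ell_1}{4}+\frac{m_h^2\ell_2}{8}\,,\qquad
   C_{\ga\ga}\simeq-\frac{21}{4}\,\kappa_WA_W+C_{\ga\ga}^{\rm KK}\,,\\
   C_{\ga\ga}^{\rm KK}=-\frac{21}{4}\,\nu_W+C^\phi
   =-m_W^2\Big(\frac{21}{4}\,\ell_0+5\,\ell_1\Big)+\frac{m_h^2\ell_2}{8}\,.
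\end{gathered}
\end{equation}
Here $A_W\approx1.19$ is the SM loop function, normalized to 1 for $m_h\to0$. In the RS background $\Sigma=t^{2+2\beta}$ and $\Omega=1+\ln t/L$, and the integrals are elementary:
\begin{equation}\label{ellRS}
\begin{gathered}
   \ell_0=\frac{L(1+\beta)^2}{(2+\beta)(3+2\beta)}-\frac{(1+\beta)(3+\beta)}{2(2+\beta)^2}+\frac{1}{4L}\,,\\
   \ell_1=\frac{L(1+\beta)}{2(2+\beta)(3+2\beta)}\,,\qquad
   \ell_2=\frac{1}{4(1+\beta)(2+\beta)}\,.
\end{gathered}
\end{equation}
For small $\eta$, $\ell_0\simeq\frac12(L-1+\frac{1}{2L})-\frac32L\eta$ and $\ell_1\simeq\frac12L\eta$. This reproduces $\kappa_W$ and $\nu_W$ of \cite{Hahn}, including the $\ord(\eta)$ terms quoted there. The scalars add $C^\phi\simeq\frac18Lm_W^2\eta$, which is of the same order as those terms.

The decoupling of the scalars can be established without expanding in $v$. The ground-state profile $\rho$ is positive. By (\ref{rhoeq}) it decreases, with $|\rho'|\le m_h^2\rho(\e)\Sigma/\sigma$, and
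\begin{equation}
   2r_a=2\int\frac{\rho s_a^2}{w}+\int\frac{s_a^2}{\mu^2}\Big(m_h^2\rho+\frac{2\rho'\sigma'}{\sigma}\Big)\,.
\end{equation}
In the RS background $0\le\Sigma\sigma'/\sigma^2\le1$, and (\ref{seq}) implies $\int s_a'^2/\mu^2\le M_a^2$. Equation (\ref{ga1}) then gives $|g_a|\le2\rho(\e)\big(\int s_a^2/w+m_h^2\big)$. Dropping the positive term $s/w$ from (\ref{seq}) can only increase the Green's function, so $S(t,t;0)\le\mt^2\Sigma(1-\Sigma)$. Consequently
\begin{equation}
   \sum_a\frac{1}{M_a^2}\le K=\frac{1}{4(2+\beta)}\,,\qquad
   \sum_a\frac{1}{M_a^2}\int\frac{s_a^2}{w}\le\mt^2\ell_1\,.
\end{equation}
Finally, $C^\phi=3\sum_ag_aJ_1(M_a,M_a)$ with $24J_1\le(M_a^2-m_h^2/4)^{-1}$. For $m_h^2<4(1+\beta)$ we conclude that
\begin{equation}\label{bound}
   |C^\phi|\le\rho(\e)\,\frac{\mt^2\ell_1+m_h^2K}{4-m_h^2K}\,,\qquad
   \rho(\e)\le\Big[1-\frac{m_h^2}{4(1+\beta)}\Big]^{-1}.
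\end{equation}
The second inequality follows by integrating the bound on $\rho'$ and using $\rho(1)\le1$. Thus the entire scalar tower is $\ord(\eta)$ for every fixed value of $v/\mkk$.

\section{\boldmath Extension to the $h\to\ga Z$ amplitude}
\label{sec:Z}

\subsection{Resummation of the double KK sums}

The two masses in $\Delta$ can be separated by the identity
\begin{equation}\label{lambda}
   \frac1\Delta=\int_{-\infty}^\infty\frac{d\lambda}{2\pi}\,\frac{1}{(m_i^2+P_1)(m_j^2+P_2)}\,,\qquad
   \begin{aligned}P_1&=-Q+iy\lambda\,,\\ P_2&=-Q-i(1-y)\lambda\,.\end{aligned}
\end{equation}
It follows by closing the contour, since $Q\le m_h^2/4$ lies below all squared masses. Each mode sum in (\ref{modesum}) then becomes a propagator, and we obtain
\begin{equation}\label{mainZ}
\boxed{\begin{aligned}
   C_{\ga Z}=\Big\langle\int\frac{d\lambda}{2\pi}\Big\{&-12(1-xy)\,
   \tr\Big[\frac{\rho\mu^2}{w}\,G(P_1)\,\zeta\,G(P_2)\Big]\\
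   &+3xy\,\tr\big[\delta M_X^2\,G_X(P_1)\,\Z_X\,G_X(P_2)\big]\\
   &-6\,\tr\big[\delta\dd\,G(P_1)\,Y^\dagger\,G_X(P_2)\big]\Big\}\Big\rangle\,.
\end{aligned}}
\end{equation}
Here $G(P)=(M_V^2+P)^{-1}$ acts as $f\mapsto\int G(t,t';P)w(t')f(t')\,dt'$, and the vertex $\delta M_X^2$ is written out in (\ref{dMX}). The propagator $G_X(P)=(M_X^2+P)^{-1}$ requires no new function. By completeness of (\ref{basis}),
\begin{equation}
   G_X(P)=\frac1P\,\big[1-\dd\,G(P)\,\dd^\dagger-\bb^\dagger S(P)\,\bb\big]\,,
\end{equation}
where $S(P)=(\bb\bb^\dagger+P)^{-1}$ acts as $f\mapsto\mu^{-2}(t)\int S(t,t';P)f(t')\,dt'$. The two propagators (\ref{GS}) therefore determine both decays.

\subsection{Zero-mode and KK contributions}
\label{sec:expZ}

Let $z_{mn}=\int w\zeta\chi_m\chi_n$. Integrating by parts and using the equations for $\chi_m$, $\chi_n$ and $\zeta$, we find the familiar relation for Goldstone couplings \cite{CLT},
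\begin{equation}\label{ZEE}
   (E_m,\Z_XE_n)=z_{mn}\,\frac{m_m^2+m_n^2-m_Z^2}{2m_mm_n}\,.
\end{equation}
The terms of (\ref{modesum}) containing only zero modes then add up to $\kappa_Wz_{00}\,C_{\ga Z}^{\rm SM}$, where
\begin{equation}
   C_{\ga Z}^{\rm SM}=3\Big(6m_W^2+m_h^2-m_Z^2-\frac{m_h^2m_Z^2}{2m_W^2}\Big)J_1-3(4m_W^2-m_Z^2)\,J_0
\end{equation}
is the SM expression, evaluated with the physical masses. The normalization of the profiles implies $z_{00}=1+\ord(v^4)$, as observed in \cite{CGHNP}.

We call the remaining terms $C_{\ga Z}^{\rm KK}$. At $\ord(v^2)$ we may put $\zeta=1$ in them, so that $Y\simeq-(1-z_H)\delta\dd$. It is convenient to write $F_0\equiv E_0$ and to neglect its mass $M_0$. For $v\to0$ the modes $E_n$ with $n\ge1$ then span the component $W_t$, while the modes $F_a$ with $a\ge0$ span $\varphi$.

Within each of these two sets $\delta M_X^2$ is $\ord(v^2)$, and $\Z_X$ can be replaced by 1 and $z_H$, respectively. Together with the vector loops, these diagonal terms give $-\frac{21}{4}\nu_W+z_HC^\phi$. Between the two sets the vertices are only $\ord(v)$:
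\begin{equation}
   (\delta\dd)_{an}=\ga_{an}\,,\qquad (\delta M_X^2)_{an}\simeq\ga_{an}\,\frac{m_n^2-M_a^2}{m_n}\,,\qquad
   (\Z_X)_{an}\simeq-(1-z_H)\,\frac{\ga_{an}}{m_n}\,,
\end{equation}
with $\ga_{0n}=c_{0n}/m_W$. Their products are of the same order as the diagonal terms. They contribute $-(1-z_H)\sum_{a\ge0,n\ge1}\ga_{an}^2f_{na}$, where
\begin{equation}
   f_{na}=3\,\frac{m_n^2-M_a^2}{m_n^2}\,\big[J_1(m_n,M_a)+J_1(M_a,m_n)\big]-6J_0(m_n,M_a)\,.
\end{equation}
Here we can set $Q=0$. The bracket is then $\frac12\int_0^1dy\,y(1-y)/\Delta$, while $J_0=\int_0^1dy\,(1-y)/\Delta$. Using $y(m_n^2-M_a^2)=m_n^2-\Delta$, we obtain
\begin{equation}\label{fna}
   f_{na}=-\frac{21}{4m_n^2}+\frac92\Big[\frac{1}{m_n^2}-J_0(m_n,M_a)\Big]\,.
\end{equation}
The last bracket equals $\int_0^\infty dP\,M_a^2/[(P+m_n^2)^2(P+M_a^2)]$. It vanishes for $a=0$ and otherwise lies between 0 and $1/m_n^2$.

Completeness gives $\sum_{a\ge0}\ga_{an}^2\simeq c_{nn}$, so the first term of (\ref{fna}) sums to $-\frac{21}{4}\nu_W$. Collecting all terms,
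\begin{equation}\label{relation}
\boxed{\,C_{\ga Z}\simeq\kappa_WC_{\ga Z}^{\rm SM}+C_{\ga Z}^{\rm KK}\,,\qquad
   C_{\ga Z}^{\rm KK}=z_H\,C_{\ga\ga}^{\rm KK}-\frac92\,(1-z_H)\,m_W^2\,\ell_3\,.\,}
\end{equation}
Since $\ga_{an}\simeq-\int s_a\chi_n'/M_a$ for $a\ge1$, the remaining constant is
\begin{equation}\label{ell3}
   \ell_3=-\lim_{v\to0}\frac{1}{\mt^2}\int_0^\infty\!dP\int\!dt\,dt'\,
   S(t,t';P)\,\partial_P\partial_t\partial_{t'}G(t,t';P)\,,\qquad 0\le\ell_3\le\ell_1\,.
\end{equation}
To see the upper bound, note that $\sum_{n\ge1}\ga_{0n}^2/m_n^2\simeq m_W^2\ell_0$ is minus the second-order shift of $m_W^2$. By (\ref{kappanu}), the modes with $a\ge1$ then sum to $m_W^2\ell_1$.

For a narrow Higgs profile $\ell_3\le\ell_1=\ord(\eta)$, and we are left with
\begin{equation}\label{narrowZ}
   C_{\ga Z}^{\rm KK}=\frac{1-\tan^2\theta_w}{2}\,C_{\ga\ga}^{\rm KK}
   =-\frac{21}{16}\,(1-\tan^2\theta_w)\,\frac{m_W^2}{\mkk^2}\Big(L-1+\frac{1}{2L}\Big)\,.
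\end{equation}
The KK-diagonal loops alone would give $C_{\ga Z}^{\rm KK}=C_{\ga\ga}^{\rm KK}$. The loops with one light and one heavy line replace the $Z$ charge of the KK bosons by that of the charged Higgs component.

\section{Extension to the model with custodial symmetry}
\label{sec:cust}

We now take the bulk group $SU(2)_L\times SU(2)_R\times U(1)_X$ \cite{ADMS} with a Higgs bi-doublet in the bulk. The charged profiles $\vec\chi=(\chi_L,\chi_R)$ obey Neumann conditions, except that $\chi_R(\e)=0$. The Higgs field couples to $\vec n\cdot\vec\chi$, where $\vec n=(\cos\vartheta,-\sin\vartheta)$ and $\tan\vartheta=g_R/g_L$. The preceding construction applies with
\begin{equation}
   \mu^2=\frac{\mt^2\,\sigma}{\cos^2\vartheta}\,,\qquad
   \dd\,\vec\omega=(\vec\omega\,',\vec n\cdot\vec\omega)\,,\qquad \bb X=\vec n\cdot\vec W_t-\varphi'\,.
\end{equation}
If $\bb X=0$, we can integrate $\vec\omega\,'=\vec W_t$ from $\vec\omega(\e)=(\varphi(\e)/\cos\vartheta,0)$ to obtain $X=\dd\,\vec\omega$. The kernel of $\bb$ is therefore again the range of $\dd$. There is a single physical scalar tower, and (\ref{seq}) and (\ref{ga2}) keep their form.

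In $T_W$, the propagator $G$ becomes the $\vec n\vec n$ component of the matrix propagator. The component $V$ orthogonal to $\vec n$ obeys $(wV')'=PwV$ with $V'(1)=0$. Eliminating it from the two UV boundary conditions shows that $G$ solves the same equation as before, but with
\begin{equation}
   w\,\partial_tG\big|_{t=\e}=\tan^2\vartheta\;\Xi(P)\,G\big|_{t=\e}\,,\qquad
   \Xi(P)=-\frac{wV'}{V}\Big|_{t=\e}\,.
\end{equation}
At $P=0$ the function $V$ is constant, so $\Xi(0)=0$. Hence the sum rule (\ref{sumrule}) and the exact amplitude (\ref{main}) hold unchanged. Equation (\ref{mainZ}) holds with matrix-valued propagators and vertices, where $\rho\mu^2\to\rho\mu^2\,\vec n\,\vec n^T$ and the $Z$ charges are built from the $L$ and $R$ components of the $Z$ profile.

For $v=0$ and $P=0$ the $W_R$ propagator is $\int_\e^{t_<}dt/w$. Including it in the expansion of Section~\ref{sec:exp} amounts to
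\begin{equation}
   \ell_0\to\ell_0+\tan^2\vartheta\int\frac{(1-\Sigma)^2}{w}\,,\qquad
   \ell_1\to\frac{\ell_1}{\cos^2\vartheta}\,,\qquad \ell_2\to\ell_2\,.
\end{equation}
In (\ref{ellRS}) this multiplies the terms linear in $L$ by $1/\cos^2\vartheta$, for every $\beta$.

In $h\to\ga Z$ the zero-mode term keeps its form, because (\ref{ZEE}) is a general consequence of gauge invariance \cite{CLT}. The $W_R$ tower has the leading-order $Z$ charge $z_R=-\tan^2\theta_w=2z_H-1$. It contributes as in Section~\ref{sec:expZ}, with diagonal terms weighted by $z_R$ and with $1-z_H$ replaced by $z_R-z_H=-(1-z_H)$. Therefore
\begin{equation}
   C_{\ga Z}^{\rm KK}=z_H\,C_{\ga\ga}^{\rm KK}
   -\frac92\,(1-z_H)\,m_W^2\,\big(\ell_3-\tan^2\vartheta\,\ell_3^R\big)\,.
\end{equation}
Here $\ell_3$ is the constant of the minimal model, and $\ell_3^R$ is the same integral with the $W_R$ propagator in place of $G$. Both lie between 0 and the quantity $\ell_1$ defined in (\ref{ell}). For a narrow profile the ratio of the two KK contributions is again $z_H$, independently of $\vartheta$.

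\section{Phenomenological implications}
\label{sec:pheno}

In the minimal RS model, (\ref{expansion}) gives the shift
\begin{equation}\label{shift}
   C_{\ga\ga}+\frac{21}{4}A_W\simeq\frac{m_W^2}{\mkk^2}
   \Big[\frac{21}{4}(A_W-1)\,\ell_0-5\,\ell_1+\frac{m_h^2}{8m_W^2}\,\ell_2\Big]\,.
\end{equation}
The coefficient of $\ell_0$ is close to 1. For $L=33.5$ the bracket is approximately $-9$, $-3$, $+1$ and $+16$ for $\beta=0$, 1, 2 and $\infty$. A broad Higgs profile thus increases the magnitude of $C_{\ga\ga}$, whereas a narrow one reduces it. At $\beta=0$ the scalars contribute about $0.7$ to the bracket. These numbers do not include the shift of $v$ relative to its SM value.

For $h\to\ga Z$ and a narrow profile, $z_H\approx0.35$. Keeping only KK-diagonal loops would overestimate the bosonic KK contribution by a factor of almost three in the minimal model.

The effects are small in absolute terms. For $\mkk=2$\,TeV the shift (\ref{shift}) is below one percent of the SM $W$ loop. For sizable 5D Yukawa couplings the fermion towers dominate \cite{Hahn,Archer}, and we do not derive new exclusion limits. Our formulas determine the part of the two amplitudes that is independent of the flavor structure.

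\section{Conclusions}

We have extended the 5D representation of the $h\to\ga\ga$ amplitude from the $W$-boson tower to the entire bosonic sector of a bulk-Higgs model, and from two photons to $\ga Z$. The results (\ref{main}) and (\ref{mainZ}) hold for any smooth warp factor and Higgs potential on a finite interval, with or without custodial symmetry. They require only the solutions of two ordinary differential equations and the Higgs and $Z$ profiles.

The vector and scalar towers are tied together by the sum rule (\ref{sumrule}), which makes the scalar contribution calculable in closed form at $\ord(v^2/\mkk^2)$. For a narrow RS profile this contribution vanishes to all orders in $v/\mkk$. In the same limit, the leading KK corrections to the two decays stand in a ratio that depends only on the weak mixing angle.

We have not included radion mixing, brane kinetic terms, or higher-dimensional operators at the cutoff scale. The corresponding resummation of the fermion loops in $h\to\ga Z$ remains to be done.

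\appendix

\section{Convergence of the KK sums}
\label{app:conv}

The operators $\delta M_V^2$, $\delta\dd$, $\Z$ and $Y$ multiply by smooth functions and are bounded. For the remaining vertex we add
\[
   2\,{\rm Re}\,(\dd^\dagger X,\delta\dd^\dagger X)
   =2\,{\rm Re}\int\big[\mu^2\varphi-(wW_t)'\big]^*\,\frac{\rho\mu^2\varphi}{w}
\]
to (\ref{dU}). After an integration by parts the terms containing $W_t^*\varphi'$ cancel, and
\begin{equation}\label{dMX}
\begin{aligned}
   (X,\delta M_X^2X)&=\int\Big\{2\rho\mu^2|W_t|^2
   +\Big[\frac{2\rho\mu^4}{w}+(\mu^2\rho')'+m_h^2\rho\mu^2\Big]|\varphi|^2\\
   &\qquad+2\Big[w\Big(\frac{\rho\mu^2}{w}\Big)'+\mu^2\rho'\Big]{\rm Re}\,(W_t^*\varphi)\Big\}
   -\Big[\mu^2\rho'|\varphi|^2\Big]_\e^1\,.
\end{aligned}
\end{equation}
This is a bounded operator plus boundary terms. Equations (\ref{chieq}) and (\ref{seq}) are regular Sturm-Liouville problems. Thus $\chi_n$ and $s_a'/M_a$ are uniformly bounded, and the number of levels below a mass $m$ is $\ord(m)$. In particular, the matrix elements of $\delta M_X^2$ are uniformly bounded.

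Every sum in (\ref{modesum}) therefore has the form $\sum_{ij}B_{ij}B'_{ij}J$, where $B$ has bounded entries and $B'$ is a bounded operator. Since $Q\le m_h^2/4$, there is a constant $c>0$ with $\Delta\ge c\,[(1-y)m_i^2+ym_j^2]$. Hence
\begin{equation}
   0\le J_1\le J_0\le\frac{1+\ln(m_>^2/m_<^2)}{c\,m_>^2}\,,
\end{equation}
where $m_>$ and $m_<$ are the larger and the smaller mass. For a fixed heavier index, the Cauchy-Schwarz inequality bounds the sum of $|B'_{ij}|$ over the lighter index by a constant times $\|B'\|\,m_>^{1/2}$. The double sum is then dominated by a multiple of $\sum_{N\ge1}N^{-3/2}(1+\ln N)$, which is finite. Taking absolute values inside the integral (\ref{lambda}) costs at most one more logarithm. This justifies interchanging the sums and integrals in (\ref{mainZ}).

The same estimate controls the expansion in Section~\ref{sec:expZ}. For canonically normalized fields, the mixed term in (\ref{dMX}) is $\ord(v)$ and the other terms are $\ord(v^2)$. Furthermore, $\|\Pi E_n\|=\ord(v/m_n)$ for $n\ge1$, $\|(1-\Pi)F_a\|=\ord(v/M_a)$ for $a\ge1$, and $\|(1-\Pi)E_0\|=\ord(v)$. The powers of $v$ used there thus hold uniformly in the mode numbers. Outside the pure zero-mode term, a logarithm of $v$ arises only from $J_0(m_W,m_j)$, and it multiplies couplings of $\ord(v^4)$. The expansion may therefore be performed term by term.

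\section{Comparison with the unitary gauge}
\label{app:unit}

From (\ref{Ydef}) we have $(E_n,Y\chi_m)=m_m(E_n,\Z_XE_m)-m_nz_{mn}$ and $Y_{an}=m_n(\Z_X)_{an}$. Using (\ref{elements}) and (\ref{ZEE}), we can eliminate all Goldstone couplings from (\ref{modesum}). An ordered pair of vector modes contributes
\begin{equation}\label{VV}
\begin{aligned}
   \frac32\,c_{mn}z_{mn}\Big\{&\Big[8+\frac{(m_m^2+m_n^2+m_h^2)(m_m^2+m_n^2-m_Z^2)}{m_m^2m_n^2}\Big]J_1(m_m,m_n)\\
   &-\frac{2(m_m^2+3m_n^2-m_Z^2)}{m_n^2}\,J_0(m_m,m_n)\Big\}\,,
\end{aligned}
\end{equation}
and a vector mode paired with a physical scalar contributes
\begin{equation}\label{VS}
   \frac32\,\ga_{an}Y_{an}\Big\{2\,\frac{m_n^2-M_a^2+m_h^2}{m_n^2}
   \big[J_1(m_n,M_a)+J_1(M_a,m_n)\big]-4J_0(m_n,M_a)\Big\}\,.
\end{equation}
The Passarino-Veltman functions of \cite{Hue} are $C_0=-J_0$, $C_{12}+C_{22}+C_2=J_1$ and $C_0+C_1+C_2=-\langle y/\Delta\rangle$. The last of these is symmetric in the two masses.

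The brace in (\ref{VV}) differs from the one in eq.~(14) of \cite{Hue} by $\langle y/\Delta\rangle$ times a factor that is antisymmetric in the masses. The difference cancels between the two orderings of each pair. The brace in (\ref{VS}) equals the sum of their vector-scalar-scalar and scalar-vector-vector loop functions.

As a check of (\ref{narrowZ}), consider a Higgs field on the IR brane. For $n\ge1$ and at leading order, $c_{0n}=m_W^2\chi_n(1)$ and $z_{0n}=-m_Z^2\chi_n(1)/m_n^2$. For $m_n\gg m_W$, the two orderings of the pair $(0,n)$ in (\ref{VV}) add up to $-21\,c_{0n}z_{0n}/(8m_W^2)$. The sum over $n$ is $\frac{21}{8}(m_Z^2/m_W^2)\,\nu_W$. Together with the diagonal term $-\frac{21}{4}\nu_W$, this gives $-\frac{21}{4}z_H\nu_W$, as found above.

\begin{thebibliography}{99}
\bibitem{RS} L.~Randall and R.~Sundrum, hep-ph/9905221.
\bibitem{CDL} G.~Cacciapaglia, A.~Deandrea and J.~Llodra-Perez, arXiv:0901.0927.
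\bibitem{BM} C.~Bouchart and G.~Moreau, arXiv:0909.4812.
\bibitem{CGHNP} S.~Casagrande, F.~Goertz, U.~Haisch, M.~Neubert and T.~Pfoh, arXiv:1005.4315.
\bibitem{ATZ} A.~Azatov, M.~Toharia and L.~Zhu, arXiv:1006.5939.
\bibitem{Hahn} J.~Hahn, C.~H\"orner, R.~Malm, M.~Neubert, K.~Novotny and C.~Schmell, arXiv:1312.5731.
\bibitem{Archer} P.~R.~Archer, M.~Carena, A.~Carmona and M.~Neubert, arXiv:1408.5406.
\bibitem{FPT} M.~Frank, N.~Pourtolami and M.~Toharia, arXiv:1511.01011.
\bibitem{Agashe} K.~Agashe, A.~Azatov, Y.~Cui, L.~Randall and M.~Son, arXiv:1412.6468.
\bibitem{MNS} R.~Malm, M.~Neubert and C.~Schmell, arXiv:1408.4456.
\bibitem{Cai} H.~Cai, arXiv:1303.3833.
\bibitem{Hue} L.~T.~Hue, A.~B.~Arbuzov, T.~T.~Hong, T.~Phong Nguyen, D.~T.~Si and H.~N.~Long, arXiv:1712.05234.
\bibitem{FHH} S.~Funatsu, H.~Hatanaka and Y.~Hosotani, arXiv:1510.06550.
\bibitem{CCMT} G.~Cacciapaglia, C.~Cs\'aki, G.~Marandella and J.~Terning, hep-ph/0611358.
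\bibitem{FPV} A.~Falkowski and M.~P\'erez-Victoria, arXiv:0806.1737.
\bibitem{AGS} L.~F.~Abbott, M.~T.~Grisaru and R.~K.~Schaefer, Nucl.\ Phys.\ B {\bf 229} (1983) 372.
\bibitem{DWD} A.~Denner, G.~Weiglein and S.~Dittmaier, Nucl.\ Phys.\ B {\bf 440} (1995) 95.
\bibitem{Falk} A.~Falkowski, arXiv:0711.0828.
\bibitem{CLT} J.~M.~Cornwall, D.~N.~Levin and G.~Tiktopoulos, Phys.\ Rev.\ D {\bf 10} (1974) 1145.
\bibitem{ADMS} K.~Agashe, A.~Delgado, M.~J.~May and R.~Sundrum, hep-ph/0308036.
\end{thebibliography}

\end{document}
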